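\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ov}{\overline}
\newcommand{\cd}{\operatorname{cd}}
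\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sEnd}{{\mathcal End}}
\newcommand{\sTor}{{\mathcal Tor}}

\begin{document}
\title{A Uniform Artin-Rees Theorem in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective variety of dimension $d$ in characteristic zero
with smooth normalization $\ov X$, and let $Y$ be a conducting subscheme. We
show that the map of spectra $K(X,\ov X,4dY)\to K(X,\ov X,Y)$ is
null-homotopic. Thus the exponent in Krishna's Artin-Rees theorem can be chosen
to depend on the dimension alone, and in particular not on the degree of the
$K$-group. Linear growth in $d$ is necessary. A bound depending only on $d$
also holds in positive characteristic.

We further prove an Artin-Rees theorem, uniform in the degree, for every
projective abstract blow-up whose centre has smooth complement. An example
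shows that uniformity fails without smoothness.
\end{abstract}

\maketitle

\section{Introduction}
The double relative $K$-groups measure the failure of the Mayer-Vietoris
property for the normalization, or for a resolution, of a singular variety.
Krishna \cite{Kr} showed that, if the normalization is smooth, each of these
groups is killed by a large enough thickening of the conductor. The purpose of
this paper is to show that one explicit thickening kills all of them at once.

All schemes are quasi-projective over a field $k$, and a {\sl variety} is a
reduced such scheme. For a closed subscheme $Y\subset X$ with ideal $\sI_Y$, we
write $nY$ for the subscheme defined by $\sI_Y^n$ and $K(X,Y)$ for the fiber of
the map of non-connective spectra $K(X)\to K(Y)$. Given $f:Z\to X$, the double
relative spectrum $K(X,Z,Y)$ is the fiber of $K(X,Y)\to K(Z,Y\times_XZ)$. When
$Z=\ov X$ is the normalization of a variety, $Y$ is called {\sl conducting} if
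$\sI_Y$ is an ideal of $f_*\sO_{\ov X}$, and we put $\ov Y=Y\times_X\ov X$.

Krishna's theorem (\cite{Kr}, Theorem~1.1) assumes that $k$ has characteristic
zero and that $\ov X$ is smooth. It provides, for every conducting $Y$ and every
$i$, an integer $m$ for which $K_i(X,\ov X,mY)\to K_i(X,\ov X,Y)$ is zero.
Morrow \cite{Mo}, building on \cite{Co} and \cite{GH}, proved the same for all
Milnor squares of commutative noetherian rings, and Land and Tamme \cite{LT}
gave a conceptual proof. Kerz, Strunk and Tamme \cite{KST} extended the result
to abstract blow-ups of noetherian schemes. There are versions for stacks
\cite{BKRS} and for derived schemes \cite{KeST}, which also treat other
localizing invariants. These theorems give no bound for $m$. Our main result
gives one under Krishna's hypotheses.

\begin{thm}\label{thm:main}
Let $X$ be a variety of dimension $d\ge1$ whose normalization $\ov X$ is smooth
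over $k$. Let $Y$ be any conducting subscheme and let $n\ge1$. Then the map of
spectra
\[K(X,\ov X,mY)\to K(X,\ov X,nY)\]
is null-homotopic in each of the following cases. \\
$(i)$ $k$ has characteristic zero and $m\ge\max(n+3d-1,\,4d)$. \\
$(ii)$ $k$ is arbitrary and $m\ge\max(n+3d,\,4d^2+3d)$.
\end{thm}

So $m=4d$ works in Krishna's theorem for all $i$, all $Y$ and all $X$ of
dimension $d$. Moreover, the shift $m-n$ stays bounded as $n$ grows, as it does
in the classical Artin-Rees lemma. For large $n$ the shift can be reduced. Let
$\cd(E)\le\dim E$ denote the cohomological dimension of a scheme $E$ for
quasi-coherent sheaves.

\begin{thm}\label{thm:shift}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}, with $k$ arbitrary. Let $E$ be
the inverse image of $\ov Y$ in the blow-up of $\ov X$ along $\ov Y$, and put
$c=d+1+\cd(E)\le2d$. Then
\[K(X,\ov X,(n+c)Y)\to K(X,\ov X,nY)\]
is null-homotopic for all large $n$, and for all $n\ge c$ if $\ov Y$ is a Cartier
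divisor. In particular, $c=d+1$ if $\ov Y$ is an affine Cartier divisor.
\end{thm}

The method applies to resolutions of singularities as well. What it needs is
smoothness away from $Y$.

\begin{thm}\label{thm:blowup}
Let $Y\subset X$ be a closed subscheme such that $U=X\setminus Y$ is smooth over
$k$, and let $f:Z\to X$ be a projective morphism which is an isomorphism over
$U$. Then there is an integer $c$ such that $K(X,Z,(n+c)Y)\to K(X,Z,nY)$ is
null-homotopic for all $n\ge1$.
\end{thm}

Since $K(X,Z,mY)\to K(X)$ factors through $K(X,Z,Y)$, we obtain

\begin{cor}
In Theorem~\ref{thm:blowup}, the spectrum $K(X)$ is a direct summand of the
homotopy pullback $K(Z)\times_{K(mY\times_XZ)}K(mY)$ for all large $m$. In
Theorem~\ref{thm:main}$(i)$, this holds with $Z=\ov X$ for all $m\ge4d$.
\end{cor}

All these results hold, with the same proofs and constants, for every
localizing invariant of dg categories over $k$. The next result limits how far
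they can be improved.

\begin{thm}\label{thm:lower}
Let $k=\Q$. \\
$(i)$ For every $d\ge1$, there are an affine variety $X$ with
$\ov X={\mathbb A}^d$ and a conducting subscheme $Y$ with $\ov Y$ Cartier, such
that
\[K_d(X,\ov X,(n+d-1)Y)\to K_d(X,\ov X,nY)\]
is non-zero for all $n\ge d$. If $d\ge2$, the map
$K_{d-1}(X,\ov X,(d-1)Y)\to K_{d-1}(X,\ov X,Y)$ is non-zero too. \\
$(ii)$ For the cusp $y^2=x^3$ and its conductor $Y$, the map
$K_2(X,\ov X,(n+1)Y)\to K_2(X,\ov X,nY)$ is non-zero for all $n\ge3$. \\
$(iii)$ For the threefold $w^2=xyt^2$ and the conducting subscheme
$Y=\{t=w=0\}$, and for every $m\ge1$, the map
$K_i(X,\ov X,mY)\to K_i(X,\ov X,Y)$ is non-zero for infinitely many $i$.
\end{thm}

Hence the bounds in Theorems~\ref{thm:main}$(i)$ and \ref{thm:shift} have the
right order of growth. For affine Cartier divisors, the best shift in dimension
$d$ is $d$ or $d+1$, and it is $2$ for curves. We do not determine the exact
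constants for $d\ge2$. Part $(iii)$ shows that the smoothness assumptions cannot
be dropped from Theorems~\ref{thm:main}--\ref{thm:blowup}. It also shows that the
pro-spectrum $\{K(X,Z,nY)\}_n$ need not be zero. So descent statements with no
smoothness hypothesis, such as those of \cite{KST} and \cite{BKRS}, must be
understood after Postnikov truncation.

The paper is organized as follows. Following Land and Tamme, Section~2 expresses
the double relative spectrum through a map of dg algebras $C_J\to B/J$. We show
that a transition map factors through a quasi-isomorphism of dg algebras as soon
as a certain bimodule splits, which turns the problem into a linear one.
Section~3 translates this into a criterion about Fourier-Mukai kernels. The
criterion is verified for normalizations in Section~4 and for abstract blow-ups
in Section~5. Smoothness enters through the finite Tor-dimension of the
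diagonal. Section~6 contains the examples.

\section{Double Relative $K$-theory of dg Algebras}
Complexes are graded homologically, and a map is called zero if it is
null-homotopic. If $\sA$ is a full subcategory of a dg category $\sG$ over $k$,
Drinfeld's quotient $\sG/\sA$ is obtained by freely adjoining to each object of
$\sA$ an endomorphism $\epsilon$ of degree one with $d\epsilon=1$ (\cite{Dr},
Section~3). By construction,
\begin{equation}\label{eqn:Dr}
(\sG/\sA)(x,y)={\rm Cone}\big(\sG(-,y)\otimes^L_{\sA}\sG(x,-)\to\sG(x,y)\big),
\end{equation}
where the tensor product is given by the bar construction. In Sections~2--5 we
use only that $K$ is a {\sl localizing invariant}: it inverts Morita
equivalences, and $K(\sA)\to K(\sG)\to K(\sG/\sA)$ is a fiber sequence
(see \cite{BGT}).

Fix a dg algebra $B$, an idempotent cycle $e\in B_0$ and a dg ideal
$I\subset B$. Fix also a map of unital dg algebras $A\to eBe$ and a dg ideal of
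$A$ which is mapped isomorphically onto $eIe$. We identify this ideal with
$eIe$. For every dg ideal $J\subset I$ of $B$, we then have the ideal $eJe$ of
$A$. The dg category $\sA'$ whose two objects are the summands $e$ and $1$ of $B$
is Morita equivalent to $B$ and receives a functor from $A$. This defines a map
$K(A,eJe)\to K(B,J)$, whose fiber we denote by $K(A,B,J)$.

For a left dg $B$-module $N$, put
\[\Phi(N)=N\oplus\bigoplus_{q\ge0}Be\,\epsilon\,(A\epsilon)^q\,eN
={\rm Cone}(Be\otimes^L_AeN\to N).\]
Here juxtaposition means tensor product over $k$, and $d\epsilon=1$. The functor
$\Phi=\Phi(B)\otimes_B-$ is exact and preserves quasi-isomorphisms, so it agrees
with $\Phi(B)\otimes^L_B-$. Let
\[C_J=B\oplus\bigoplus_{q\ge0}Be\,\epsilon\,(A\epsilon)^q\,eJ\ \subset\ \Phi(B).\]
Concatenation of words makes $C_J$ a dg algebra and $\Phi(N)$ a left
$C_I$-module. Where two words meet, an element of $eI$ is multiplied with an
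element of $Be$, and the product is regarded as an element of $A$. Setting
$\epsilon=0$ gives a surjection of dg algebras $C_J\to B/J$ with kernel
$\Phi(J)$.

For $e=1$, the next lemma is a dg form of the Main Theorem of \cite{LT}.

\begin{lem}\label{lem:model}
$K(A,B,J)$ is equivalent, naturally in $J$, to the loop spectrum of the fiber of
$K(C_J)\to K(B/J)$.
\end{lem}
\begin{proof}
Suppose that the objects of a dg category $\sG$ are divided between two full
subcategories $\sA$ and $\sB$. By localization,
$P(\sG)=K(\sA)\times_{K(\sG)}K(\sB)$ is both the fiber of $K(\sA)\to K(\sG/\sB)$
and the fiber of $K(\sB)\to K(\sG/\sA)$. We apply this to the dg categories with
two and three objects given by the matrix algebras
\[\sG=\begin{pmatrix}A&eJ\\ Be&B\end{pmatrix},\qquad
\sG'=\begin{pmatrix}eBe&eB&eJ\\ Be&B&J\\ Be&B&B\end{pmatrix}.\]
In both cases $\sB$ consists of the last object, so that $\sA$ is $A$,
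respectively $\sA'$. There is a functor $\sG\to\sG'$ to the first and last
objects.

By \eqref{eqn:Dr}, setting $\epsilon=0$ gives Morita equivalences from $\sG/\sB$
to $A/eJe$ and from $\sG'/\sB$ to the reduction of $\sA'$ modulo $J$. So
$P(\sG)\to P(\sG')$ is the map $K(A,eJe)\to K(B,J)$. On the other hand, $\sG/A$ is
Morita equivalent to the endomorphism algebra $C_J$ of its last object, and
$\sG'/\sA'$ is Morita equivalent to $B/J$ by \eqref{eqn:Dr}. So
$P(\sG)\to P(\sG')$ is also the map from the fiber of $K(B)\to K(C_J)$ to the
fiber of $K(B)\to K(B/J)$. The lemma follows by taking fibers.
\end{proof}

\begin{lem}\label{lem:null}
Let $\Gamma=Ie\otimes^L_AeB\to B$ be the multiplication. Then
$\Phi(B)\otimes^L_B\Gamma\to\Phi(B)$ is zero in the derived category of
$(C_I,B)$-bimodules.
\end{lem}
\begin{proof}
The cone of $\Gamma\to B$ is the dg algebra
$C^{\circ}=B\oplus\bigoplus_qIe\,\epsilon\,(A\epsilon)^q\,eB$. It acts on
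$\Phi(B)$ from the right by concatenation, and this action commutes with that of
$C_I$. The action is a retraction of $\Phi(B)\to\Phi(B)\otimes^L_BC^{\circ}$.
\end{proof}

\begin{prop}\label{prop:filler}
Let $J''\subset J'\subset J\subset I$ be dg ideals of $B$. Suppose that there is a
morphism $r:\Phi(J/J')\to M$ in the derived category of
$(C_I,B/J'')$-bimodules such that $\Phi(J)\to\Phi(J/J')\to M$ is an isomorphism
on homology. Then $K(A,B,J'')\to K(A,B,J)$ is zero.
\end{prop}
\begin{proof}
Replacing $M$ by a homotopically injective resolution, we can assume that $r$ is
a map of dg bimodules. Put $P=C_J\times_{B/J}B/J''$. It acts on our bimodules
from the left through $C_J$ and from the right through $B/J''$. The cycle
$1\in\Phi(B/J'')$ defines an inner derivation
\[\delta_0:P\to\Phi(B/J''),\qquad\delta_0(x,y)=x\cdot1-1\cdot y,\]
which is a chain map. Its values lie in $\Phi(J/J'')$, since $x$ and $y$ agree in
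$B/J$. It vanishes on the image of $C_{J''}\to P$. On the kernel $\Phi(J)$ of the
surjection $P\to B/J''$, it is the natural projection. Let $\delta:P\to M$ be the
composite of $\delta_0$ with $\Phi(J/J'')\to\Phi(J/J')\xrightarrow{r}M$.

As $\delta$ is a derivation, its mapping fiber $Q=P\oplus M[-1]$ is a dg algebra
in which $M[-1]$ is an ideal of square zero. As $\delta$ vanishes on $C_{J''}$,
the map $C_{J''}\to P$ lifts to a map of dg algebras $C_{J''}\to Q$. We get a
commutative diagram
\[\begin{array}{ccccc}
C_{J''}&\longrightarrow&Q&\longrightarrow&C_J\\
\downarrow&&\downarrow&&\downarrow\\
B/J''&=&B/J''&\longrightarrow&B/J.
\end{array}\]
The middle vertical map is surjective, and its kernel is the mapping fiber of
$\Phi(J)\to M$, which is acyclic. So it is a quasi-isomorphism. Now apply
Lemma~\ref{lem:model}.
\end{proof}

\section{A Vanishing Criterion for Schemes}
We write $\sD(-)$ for the derived $\infty$-category of quasi-coherent sheaves, or
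of left dg modules. In Sections~3--5, direct images, inverse images and tensor
products are derived, and a {\sl functor} is $k$-linear and preserves colimits.
Functors between module categories are the same as bimodules, and functors
$\sD(T)\to\sD(Z)$ are the same as kernels in $\sD(Z\times T)$. Base change holds
for derived fiber products, and so does the projection formula. For these facts
see \cite{To} and \cite{BFN}. A complex is {\sl $a$-connective} if its homology
vanishes in degrees less than $a$.

We shall use the following standard form of the ghost lemma. A map of
$a$-connective complexes which is zero on $H_a$ lifts to the truncation
$\tau_{\ge a+1}$ of its target. By induction, a composite of $r$ maps of
$a$-connective complexes, each zero on homology, lifts to $\tau_{\ge a+r}$ of its
target.

Let $f:Z\to X$ be projective. Fix ideals $\sI_X\subset\sO_X$ and
$\sI\subset\sO_Z$ such that $\sI_X\sO_Z\subset\sI$ and $\sI_X\to f_*\sI$ is an
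isomorphism in $\sD(X)$. Call an ideal $\sJ\subset\sI$ {\sl acyclic} if its higher
direct images vanish. Then $\sJ_X=f_*\sJ\subset\sI_X$ is an ideal of $\sO_X$, and
we let $K(X,Z;\sJ)$ be the fiber of $K(X,V(\sJ_X))\to K(Z,V(\sJ))$.

We put this in the form of Section~2. Choose vector bundles $\sE_X$ and $\sE$
which generate $\sD(X)$ and $\sD(Z)$ (\cite{Or}, Theorem~4), with $f^*\sE_X$ a
summand of $\sE$. Their restrictions to closed subschemes are again generators.
Choose a finite affine cover of $X$, and one of $Z$ refining its inverse image.
Using \v{C}ech complexes with the cup product, put
\[\begin{array}{ll}
B=\check C(Z,\sEnd\,\sE),&J=\check C(Z,\sEnd\,\sE\otimes\sJ),\\
A_X=\check C(X,\sEnd\,\sE_X),&J_X=\check C(X,\sEnd\,\sE_X\otimes\sJ_X),
\end{array}\]
and define $I$ and $I_X$ in the same way. Let $e$ be the projection onto
$f^*\sE_X$, and let $A=A_X/I_X\times_{e(B/I)e}eBe$. This is an extension of
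$A_X/I_X$ by $eIe$. For acyclic $\sJ$, the map $J_X\to eJe$ is a
quasi-isomorphism by the projection formula. Hence so are $A_X\to A$ and
$A_X/J_X\to A/eJe$. Morita invariance now gives
\begin{equation}\label{eqn:dict}
K(X,Z;\sJ)\simeq K(A,B,J),
\end{equation}
naturally in $\sJ$.

Identify $\sD(Z)$ with $\sD(B)$ by $\sF\mapsto R\Gamma(\sE\otimes\sF)$, and
likewise for $X$. Then $f_*$ is $N\mapsto eN$, its left adjoint $f^*$ is
$Be\otimes_A-$, and $\sJ\otimes-$ is $J\otimes_B-$. We can thus regard $\Phi$ as a
functor from $\sD(Z)$ to $\sC=\sD(C_I)$. Lemma~\ref{lem:null} says that the
morphism of functors
\begin{equation}\label{eqn:null}
\Phi\big(\sI\otimes f^*f_*(-)\big)\to\Phi,
\end{equation}
induced by the counit and by $\sI\to\sO_Z$, is zero. This is the only property of
$\Phi$ that we need in order to verify the criterion below.

The splitting in Proposition~\ref{prop:filler} has to be linear over $B/J''$,
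whereas \eqref{eqn:null} only leads to splittings which are linear over $B$. The
next lemma closes this gap.

\begin{lem}\label{lem:lift}
Let $V=V_0\subset V_1\subset\dots\subset V_r=W$ be closed subschemes of a scheme
$T$. Assume that $\sO_V$ has Tor-dimension at most $r$ over $\sO_T$, and that
\[\sTor_q^T(\sO_V,\sO_{V_{a+1}})\to\sTor_q^T(\sO_V,\sO_{V_a})\]
is zero for $q\ge1$ and $0\le a<r$. Write $V\xrightarrow{\iota}W\xrightarrow{j}T$
for the inclusions and $i=j\iota$. Let $\Lambda:\sD(V)\to\sC$ be a functor and
$\Psi\to\Lambda i^*$ a split monomorphism. Then there is a morphism
$\Lambda\iota^*\to\Lambda_1$ of functors on $\sD(W)$ such that
$\Psi\to\Lambda i^*\to\Lambda_1j^*$ is an isomorphism.
\end{lem}
\begin{proof}
Consider the functors $\Theta_a=i^*j_*(\sO_{V_a}\otimes_W-)$ from $\sD(W)$ to
$\sD(V)$, with the natural maps $\Theta_r\to\dots\to\Theta_0\to\iota^*$. The
Fourier-Mukai kernel of $\Theta_a$ has homology sheaves
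$\sTor^T_q(\sO_V,\sO_{V_a})$, and that of $\iota^*$ is their common $H_0=\sO_V$.
So the fibers of $\Theta_a\to\iota^*$ have homology in degrees $1,\dots,r$, and
the $r$ maps between them are zero on homology. Their composite is zero by the
ghost lemma. Hence $\Theta_r\to\Theta_0$ factors through a morphism
$\sigma:\iota^*\to\Theta_0=i^*i_*\iota^*$. The unit $i^*\to i^*j_*j^*$ is a section
of $\Theta_rj^*\to i^*$. It follows that $\sigma j^*:i^*\to i^*i_*i^*$ is the map
induced by the unit ${\rm id}\to i_*i^*$.

Let $\theta$ be an idempotent of $\Lambda i^*$ with image $\Psi$. Define
\[\tilde\theta:\ \Lambda\iota^*\xrightarrow{\sigma}\Lambda i^*i_*\iota^*
\xrightarrow{\theta}\Lambda i^*i_*\iota^*\to\Lambda\iota^*,\]
the last map being the counit. The naturality of $\theta$ and the triangle
identity give $\tilde\theta j^*=\theta$. Let $\Lambda_1$ be the colimit of
$\Lambda\iota^*\xrightarrow{\tilde\theta}\Lambda\iota^*
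\xrightarrow{\tilde\theta}\cdots$. Then $\Lambda_1j^*$ is the telescope of
$\theta$, which is $\Psi$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\sJ''\subset\sJ'\subset\sJ\subset\sI$ be acyclic ideals and let $\pi:T\to Z$
be projective. Let $V\subset W\subset T$ be as in Lemma~\ref{lem:lift}, with
$\sJ''\sO_W=0$. Let $\sL'\subset\sL$ be coherent sheaves on $T$ such that
$\sL/\sL'$ is an $\sO_V$-module. Assume that \\
$(i)$ $\pi_*\sL'\to\pi_*\sL$ is isomorphic to $\sJ'\to\sJ$, and \\
$(ii)$ $\Phi\pi_*(\sL'\otimes-)\to\Phi\pi_*(\sL\otimes-)$ is zero. \\
Then $K(X,Z;\sJ'')\to K(X,Z;\sJ)$ is zero.
\end{prop}
\begin{proof}
Put $\Psi=\Phi\pi_*(\sL\otimes-)$ and
$\Lambda=\Phi\pi_*i_*(\sL/\sL'\otimes_V-)$. Then
$\Lambda i^*=\Phi\pi_*(\sL/\sL'\otimes-)$, so $\Psi\to\Lambda i^*$ is a split
monomorphism by $(ii)$. Let $\Lambda\iota^*\to\Lambda_1$ be given by
Lemma~\ref{lem:lift}.

Let $w:Z''\to Z$ be the closed subscheme defined by $\sJ''$. By assumption, $\pi$
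restricts to $\rho:W\to Z''$. By $(i)$, the complex $(\rho\iota)_*(\sL/\sL')$ on
$Z''$ has direct image $\sJ/\sJ'$ on $Z$. It is therefore concentrated in degree
zero, and is the sheaf $\sJ/\sJ'$ on $Z''$. The projection formula gives
\[\Lambda\iota^*\rho^*=\Phi w_*(\sJ/\sJ'\otimes_{Z''}-),\qquad
\Psi\pi^*=\Phi(\sJ\otimes-).\]
These functors are the $(C_I,B/J'')$-bimodule $\Phi(J/J')$ and the
$(C_I,B)$-bimodule $\Phi(J)$. So $\Lambda\iota^*\rho^*\to\Lambda_1\rho^*$ is a
morphism of $(C_I,B/J'')$-bimodules $\Phi(J/J')\to M$. Its composite with
$\Phi(J)\to\Phi(J/J')$ is the isomorphism $\Psi\pi^*\to\Lambda_1j^*\pi^*$. We
conclude by Proposition~\ref{prop:filler} and \eqref{eqn:dict}.
\end{proof}

\begin{cor}\label{cor:crit}
Let $\sJ''\subset\sJ'\subset\sJ\subset\sI$ be acyclic and let $\pi:T\to Z$ be
projective. Let $D$ be an effective Cartier divisor on $T$ such that
$\Phi\pi_*(\sO(-D)\otimes-)\to\Phi\pi_*$ is zero and
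$\sJ''\sO_T\subset\sO(-2D)$. Assume that $\sJ'\to\sJ$ is isomorphic to
$\pi_*\sL(-D)\to\pi_*\sL$ for a line bundle $\sL$. Then
$K(X,Z;\sJ'')\to K(X,Z;\sJ)$ is zero.
\end{cor}
\begin{proof}
Take $V=D$, $W=2D$ and $r=1$. The map on $\sTor_1$ is the natural map
$\sO_D(-2D)\to\sO_D(-D)$, which is zero.
\end{proof}

\section{Artin-Rees Theorem for a Smooth Normalization}
In this section $X$ and $Y$ are as in Theorem~\ref{thm:main}. We take $Z=\ov X$,
$\sI_X=\sI_Y$ and $\sI=\sI_Y\sO_Z$. Since $f$ is finite, every ideal contained in
$\sI$ is acyclic, and $K(X,Z;\sI^n)=K(X,\ov X,nY)$.

\begin{prop}\label{prop:key}
Let $\pi:T\to Z$ be projective, with $\sI\sO_T=\sO(-E)$ for an effective Cartier
divisor $E$. Then $\Phi\pi_*(\sO(-cE)\otimes-)\to\Phi\pi_*$ is zero for
$c>d+\cd(E)$.
\end{prop}
\begin{proof}
Let $S$ be the derived fiber product $Z\times_XT$, with projections $q:S\to Z$
and $p:S\to T$. The map $p$ is affine, and $\pi$ defines a section $s$ of it. For
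$\sK\in\sD(S)$ put
\[F(\sK)=q_*(\sK\otimes p^*(-)):\sD(T)\to\sD(Z).\]
Thus $F(s_*\sO_T)=\pi_*$. We write $\sK(-E)=\sK\otimes p^*\sO(-E)$, and
$u:\sK(-E)\to\sK$ for the natural map. We first show that, after applying
$\Phi F$, each factor $u$ raises connectivity by one.

Base change and the projection formula identify $f^*f_*F(\sK)\to F(\sK)$ with the
image under $F$ of the counit $p^*p_*\sK\to\sK$. Hence, by \eqref{eqn:null},
$\Phi F$ sends $q^*\sI\otimes p^*p_*\sK\to\sK$ to zero. Let $\sN$ be the inverse
image of $\sI_X$ on $S$. The map $\sN\to\sO_S$ factors both through $p^*\sO(-E)$
and through $q^*\sI$. The first factorization gives a map
\[\alpha:\sN\otimes p^*p_*\sK\to\sK(-E),\]
and the second shows that $\Phi F(u\alpha)=0$. Let $\lambda:\sK(-E)\to\sK^+$ be
the map to the cone of $\alpha$. It follows that
\begin{equation}\label{eqn:factor}
\Phi F(u)\ \text{factors through}\ \Phi F(\lambda).
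\end{equation}
Suppose that $\sK$ is $a$-connective. Then so is the source of $\alpha$. Moreover
$\alpha$ is surjective on $H_a$, because $p$ is affine and $\sI_X$ generates
$\sO(-E)$. So $\sK^+$ is $(a+1)$-connective. Also $\sK^+$ vanishes over
$T\setminus E$, since $f$ is an isomorphism over $X\setminus Y$.

Put $\sK_0=s_*\sO_T$ and $\sK_{a+1}=\sK_a^+$. Define
$\lambda_a:\sK_0(-aE)\to\sK_a$ by $\lambda_0={\rm id}$ and
$\lambda_{a+1}=\lambda\circ\lambda_a(-E)$. We have
$\lambda_a\circ u=u\circ\lambda_a(-E)$. So \eqref{eqn:factor} for $\sK_a$ and
induction on $a$ show that $\Phi F(u^a):\Phi F(\sK_0(-aE))\to\Phi F(\sK_0)$
factors through $\Phi F(\lambda_a)$. It remains to prove that $F(\lambda_c)=0$.

The kernel of the functor $F(\sK)$ is $\nu_*\sK$, where
$\nu=(q,p):S\to Z\times T$ is affine. Let $\gamma=\nu s$ be the graph of $\pi$.
Then $F(\lambda_c)$ is a class in
\[H^0\big(Z\times T,\ R{\mathcal Hom}(\gamma_*\sO(-cE),\nu_*\sK_c)\big).\]
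As $Z$ is smooth, $\gamma$ is a regular immersion of codimension at most $d$. So
the complex $R{\mathcal Hom}$ is $(c-d)$-connective. Its homology sheaves are
quasi-coherent $\sO_T$-modules supported on $E$. Such a module is a filtered
union of finite extensions of $\sO_E$-modules, so it has no cohomology above
degree $\cd(E)<c-d$. The displayed group is therefore zero.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:shift}:}
Let $\pi:T\to Z$ be the blow-up of $\sI$. Then $\cd(E)\le\dim E\le d-1$. We have
$\pi_*\sO(-nE)=\sI^n$ for all large $n$, and for all $n$ if $\ov Y$ is a Cartier
divisor. For $n\ge c$ in this range, apply Proposition~\ref{prop:key} and
Corollary~\ref{cor:crit} with $D=cE$, $\sL=\sO(-nE)$, $\sJ=\sI^n$ and
$\sJ''=\sJ'=\sI^{n+c}$. \hfill$\square$

\medskip
To make the range of $n$ independent of $Y$, we need a theorem of
Brian\c{c}on-Skoda type. In characteristic zero we use multiplier ideals. In
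general we use the following global variant of the derived Brian\c{c}on-Skoda
theorem of Ma, McDonald, R.G. and Schwede \cite{MMRS}. The proof is close to an
argument which is attributed there to Bhatt.

\begin{lem}\label{lem:BS}
Let $\pi:T\to Z$ be the blow-up of $\sI$ and let $a\ge1$. The inclusion
$\sI^{a+d}\to\sO_Z$ factors in $\sD(Z)$ as
\[\sI^{a+d}\to\pi_*\sO(-(a+d)E)\to\sI^{\otimes a}\to\sO_Z,\]
where the first and last maps are the natural ones.
\end{lem}
\begin{proof}
The cone $\sQ$ of $\pi^*\sI^{\otimes a}\to\sO(-aE)$ is $1$-connective. Locally on
$T$, some section $x$ of $\sI$ generates $\sO(-E)$. It gives a splitting
$\pi^*\sI=\sO(-E)\oplus\sR$, where $\sR$ is the fiber of $\pi^*\sI\to\sO(-E)$.
Multiplication by $x$ on $\sI$ factors through $\sI\to\sO_Z$, so it is zero on
$\sR$. Locally $\sQ[-1]$ is a sum of tensor products with at least one factor
$\sR$. Hence $\sQ(-E)\to\sQ$ is zero on homology sheaves, and $\sQ(-dE)\to\sQ$
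lifts to $\tau_{\ge d+1}\sQ$. Since $\dim T\le d$, every map from a line bundle to
$\tau_{\ge d+1}\sQ$ is zero. Thus $\sO(-(a+d)E)\to\sO(-aE)$ lifts to
$\pi^*\sI^{\otimes a}$.

Pushing forward, we get $\pi_*\sO(-(a+d)E)\to\sI^{\otimes a}\otimes\pi_*\sO_T$.
The algebra $\pi_*\sO_T$ is a perfect complex, since $Z$ is regular. Its trace map
$\pi_*\sO_T\to\sO_Z$ sends $1$ to the rank, which is $1$ on each component of $Z$
where $\sI\ne0$. Composing with the trace gives the required map.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
$(i)$ Let $\pi:T\to Z$ be a projective log resolution of $\sI$, taken to be empty
over the components where $\sI=0$. By the local vanishing theorem,
$\sM_a=\pi_*\sO(K_{T/Z}-aE)$ is concentrated in degree zero for $a\ge1$, and is
the multiplier ideal of $\sI^a$. By Skoda's theorem,
\[\sI^a\subset\sM_a\subset\sI^{a-d+1}\quad\text{for }a\ge d.\]
See \cite{La}, Section~9.4.A and Theorem~9.6.21; both statements pass from
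${\mathbb C}$ to $k$ by flat base change. Proposition~\ref{prop:key} applies with
$c=2d$. Use Corollary~\ref{cor:crit} with
\[D=2dE,\qquad\sL=\sO(K_{T/Z}-(n+d-1)E),\]
and with $\sJ=\sM_{n+d-1}$, $\sJ'=\sM_{n+3d-1}$, $\sJ''=\sI^m$. We have
$\sJ''\subset\sJ'$ because $m\ge n+3d-1$, and $\sJ''\sO_T\subset\sO(-2D)$ because
$m\ge4d$. So $K(X,Z;\sI^m)\to K(X,Z;\sJ)$ is zero. As $\sJ\subset\sI^n$, this
proves $(i)$.

$(ii)$ Let $\pi$ be the blow-up of $\sI$. By Lemma~\ref{lem:BS}, the inclusion
$\sI^{n+3d}\to\sI^n$ factors through
$\pi_*\sO(-(n+3d)E)\to\pi_*\sO(-(n+d)E)$. By Proposition~\ref{prop:key} with
$c=2d$ and the projection formula,
$\Phi(\sI^{n+3d}\otimes-)\to\Phi(\sI^n\otimes-)$ is zero.

Let $V_a\subset Z$ be defined by $\sI^{3d+4da}$ for $0\le a\le d$, and put
$V=V_0$. By Lemma~\ref{lem:BS}, the inclusion $\sI^{b+4d}\to\sI^b$ factors through
$\sI^{3d}\otimes\sI^b\to\sI^b$ for every $b\ge1$. It therefore becomes zero after
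tensoring with $\sO_V$. For $q\ge1$, the sheaf $\sTor_q(\sO_V,\sO_Z/\sI^b)$ embeds
naturally in $H_{q-1}(\sO_V\otimes\sI^b)$. As $Z$ is regular of dimension $d$, the
chain $V_0\subset\dots\subset V_d$ satisfies the hypotheses of
Lemma~\ref{lem:lift}. Now apply Proposition~\ref{prop:crit} to the identity map of
$Z$, with $\sL=\sJ=\sI^n$, $\sL'=\sJ'=\sI^{n+3d}$ and $\sJ''=\sI^m$.
\hfill$\square$

\section{Artin-Rees Theorem for Abstract Blow-ups}
We now let $f:Z\to X$, $Y$ and $U$ be as in Theorem~\ref{thm:blowup}, and identify
$U$ with $f^{-1}(U)$. The following lemma takes the place of
Proposition~\ref{prop:key}.

\begin{lem}\label{lem:diag}
Assume that $E=Y\times_XZ$ is a Cartier divisor. Let $(\sI_X,\sI)$ be as in
Section~3, with $\sI|_U=\sO_U$. Then $\Phi(\sO(-cE)\otimes-)\to\Phi$ is zero for
some $c\ge1$.
\end{lem}
\begin{proof}
Let $\sW\to\sO_\Delta$ be the map of kernels on $Z\times Z$ which corresponds to
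$\sI\otimes f^*f_*\to{\rm id}$, the second factor being the source. By
\eqref{eqn:null}, it suffices to lift $\sO_\Delta(-cE)\to\sO_\Delta$ to $\sW$.

Restricting a kernel to $Z\times U$ amounts to precomposing the functor with the
direct image from $U$. So $\sW\to\sO_\Delta$ is an isomorphism on $Z\times U$, by
base change. Since $U$ is smooth, $\sO_\Delta$ is perfect on $Z\times U$, and hence
compact in $\sD(Z\times U)$. Write $\sW$ as a filtered colimit of perfect
complexes. We find a perfect complex $\sP$ on $Z\times Z$ and a map $\sP\to\sW$
such that $\sP\to\sO_\Delta$ has a section on $Z\times U$.

As $\sO_\Delta$ is coherent, we have for every bounded complex $\sF$ on $Z\times Z$
\[\Hom_{Z\times U}(\sO_\Delta,\sF)=
\varinjlim_c\Hom_{Z\times Z}(\sO_\Delta(-cE),\sF).\]
Taking $\sF=\sP$, we extend the section to a map $\sO_\Delta(-cE)\to\sP$. Taking
$\sF=\sO_\Delta$, we see that its composite with $\sP\to\sO_\Delta$ is the
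inclusion after $c$ is increased.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:blowup}:}
By \cite{RG} (Premi\`ere partie, 5.7.12), there is an ideal $\sH\subset\sO_X$ with
$\sH|_U=\sO_U$ whose blow-up factors through $Z$. Let $T$ be the blow-up of
$\sH\sI_Y$. There is a fiber sequence of towers
\[K(X,Z,nY)\to K(X,T,nY)\to K(Z,T,n(Y\times_XZ)).\]
If the last two towers have zero transition maps for the shifts $c_1$ and $c_2$,
then the first one does for the shift $c_1+c_2$. This is the doubling trick of
\cite{Kr}. So it is enough to treat $T\to X$ and $T\to Z$. We can thus assume that
$E=Y\times_XZ$ is a Cartier divisor, and that there is an effective Cartier
divisor $F$, supported on $E$, with $\sO(-F)$ ample over $X$.

The scheme $\Spec_Z\bigoplus_{n\ge0}\sO(-nE)$ is a closed subscheme of the base
change of $Z$ to $\Spec_X\bigoplus_{n\ge0}\sI_Y^n$. Serre vanishing over this base
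gives an $N\ge1$ such that the ideals
\[\sJ_n=\sO(-nE-NF),\qquad n\ge0,\]
have no higher direct images. The finiteness theorem shows that
$\bigoplus_nR^0f_*\sO(-nE)$ is a finite module over $\bigoplus_n\sI_Y^n$.
Moreover, the kernel and cokernel of $\sO_X\to R^0f_*\sO_Z$ are killed by a power
of $\sI_Y$. These facts and the classical Artin-Rees lemma give an integer $b$
such that $NF\le bE$ and such that, for $n\ge b$, the ideal $\sI_Y^n$ embeds in
$R^0f_*\sO_Z$ and contains $R^0f_*\sO(-(n+b)E)$.

We can therefore apply Section~3 with $\sI=\sJ_{2b}$ and
$\sI_X=f_*\sJ_{2b}\subset\sI_Y^b$. Let $c$ be given by Lemma~\ref{lem:diag}, and
let $n\ge n_0=\max(b,c)$. The inclusions above factor the transition map as
\begin{multline*}
K(X,Z,(n+c+2b)Y)\to K(X,Z;\sJ_{n+b+c})\\
\to K(X,Z;\sJ_{n+b})\to K(X,Z,nY).
\end{multline*}
The middle map is zero by Corollary~\ref{cor:crit}, with $\pi={\rm id}$, $D=cE$ and
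$\sL=\sJ_{n+b}$. Hence the shift $c+2b+n_0$ works for every $n\ge1$.
\hfill$\square$

\section{Lower Bounds}
Let $A\subset B$ be $\Q$-algebras with a common ideal $J$. Corti\~nas \cite{Co}
constructed natural isomorphisms $K_i(A,B,J)\otimes\Q\cong HC_{i-1}(A,B,J)$. So we
have natural exact sequences
\begin{multline}\label{eqn:HC}
HC_i(A,J)\to HC_i(B,J)\to K_i(A,B,J)\otimes\Q\\
\to HC_{i-1}(A,J)\to HC_{i-1}(B,J).
\end{multline}
For $R=A$ or $B$, the groups $HC_*(R,J)$ are computed by the kernel
$C^\lambda(R,J)$ of the map of Connes complexes $C^\lambda(R)\to C^\lambda(R/J)$
(see \cite{Lo}). The Hochschild complex with coefficients in $J$ maps to it.
Suppose that $R$ is non-negatively graded and that $J$ is its part of weight
$\ge a$. In weights less than $2a$, a homogeneous tensor has at most one entry in
$J$, and this entry can be rotated to the front. Therefore
\begin{equation}\label{eqn:low}
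H_*(R;J)\xrightarrow{\cong}HC_*(R,J)\quad\text{in weights less than }2a.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm:lower}:}
$(i)$ Let $B=\Q[t,x_2,\dots,x_d]$, $I=t^2B$ and $A=\Q[x_2^2,\dots,x_d^2]+I$. Then
$A$ is finitely generated with normalization $B$. Take $X=\Spec A$ and $Y=V(I)$.
All complexes are multigraded, and we work in weight $w$ in $t$ and weight one in
each $x_j$. The only monomials of $A$ which occur are $1$ and monomials of $I$.

Let $n\ge d$, $m=n+d-1$ and $w=2m+1<4n$. The form
$t^{2m}dt\,dx_2\cdots dx_d$ is a class in $H_d(B;I^m)=I^m\otimes_B\Omega^d_B$. Its
image in $HC_d(B,I^n)$ is non-zero by \eqref{eqn:low}. The normalized Hochschild
$d$-chains of $A$ with coefficients in $I^n$ have weight at least $2n+2d>w$. So
$HC_d(A,I^n)$ vanishes in this multidegree, again by \eqref{eqn:low}. The first
assertion follows from \eqref{eqn:HC}.

Next let $d\ge2$ and $w=2d-2$. The form $t^{2d-2}dx_2\cdots dx_d$ defines a class
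in $HC_{d-1}(B,I^{d-1})$. It is not closed, so its image in $HC_{d-1}(B)$, and
hence in $HC_{d-1}(B,I)$, is non-zero. In this multidegree, $HC_*(A,I)$ is
computed by the Connes complex of the non-unital algebra $I$. Its $(d-1)$-chains
have weight at least $2d>w$. We conclude by \eqref{eqn:HC}.

$(ii)$ This is the case $d=1$ of the same ring, with $x=t^2$ and $y=t^3$. Put
$\omega=2dy-3t\,dx$. Then
\[H_1(A;I^n)=I^n\otimes_A\Omega^1_A\cong B\otimes_A\Omega^1_A
=(B\,dx\oplus B\,dy)/(t^3\omega).\]
The class $t^{2n+2}\omega\in H_1(A;I^{n+1})$ vanishes in $H_1(B;I^{n+1})$. By
\eqref{eqn:HC}, its image in $HC_1(A,I^{n+1})$ comes from
$K_2(A,B,I^{n+1})\otimes\Q$. Its image in $H_1(A;I^n)$ corresponds to
$t^2\omega\ne0$ and has weight $2n+5$. For $n\ge3$ this is less than $4n$, so the
image in $HC_1(A,I^n)$ is non-zero by \eqref{eqn:low}.

$(iii)$ Let $A_0=\Q[x,y]$, $B_0=A_0[z]/(z^2-xy)$, $B=B_0[t]$ and $I=tB$. Setting
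$w=tz$ identifies the coordinate ring of $X$ with $A=A_0\oplus I$. Its
normalization is $B$, and $Y=V(I)$. We work in weight $m$ in $t$.

By \eqref{eqn:low}, $HC_i(B,I^m)$ is $HH_i(B_0)$ in this weight. Consider the map
$B\to B_0[\varepsilon]/(\varepsilon^2)$ with $t\mapsto1+\varepsilon$. The part of
$HC_i(B_0[\varepsilon]/(\varepsilon^2))$ of weight one in $\varepsilon$ is also
$HH_i(B_0)$, and the induced endomorphism of $HH_i(B_0)$ is multiplication by
$m$. So $HH_i(B_0)$ injects into $HC_i(B)$, and hence into $HC_i(B,I)$.

Now filter the weight $m$ part of $C^\lambda(A,I)$ by the number $j$ of entries in
$I$, where $1\le j\le m$. The $j$th graded piece is the complex of coinvariants of
a cyclic group of order $j$ acting on the Hochschild complex of $A_0$ with
coefficients in $I\otimes^L_{A_0}\cdots\otimes^L_{A_0}I$ ($j$ factors), shifted by
$j-1$. Since $I$ is free over $A_0$ and $A_0$ is smooth of dimension two, its
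homology vanishes above degree $j+1$. So $HC_i(A,I)$ vanishes in weight $m$ for
$i>m+1$.

By \eqref{eqn:HC}, the map $K_i(A,B,I^m)\to K_i(A,B,I)$ is non-zero whenever
$i>m+1$ and $HH_i(B_0)\ne0$. As $B_0$ is not smooth, this holds for infinitely
many $i$ by \cite{AV}. \hfill$\square$

\end{document}
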